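\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}

\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\KE}{\mathrm{KE}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\title[Convergence of cscK metrics by the maximum principle]{A maximum principle proof of the convergence of cscK metrics on minimal models of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of W.~Liu's theorem that, on a smooth minimal model of general type, the constant scalar curvature K\"ahler metrics near the canonical class converge smoothly to the singular K\"ahler--Einstein metric outside a subvariety. The Schwarz lemma for volume forms replaces the Mabuchi energy and the entropy bound. A barrier function of small oscillation replaces the $L^p$ estimates of the metric and the Moser iteration.
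\end{abstract}

\maketitle

\section{Introduction}

A compact K\"ahler manifold with ample canonical bundle carries a K\"ahler--Einstein metric, by the work of Aubin \cite{Aubin} and Yau \cite{Yau}. If the canonical bundle is only semi-ample, the canonical class need not contain any K\"ahler metric, but nearby classes contain constant scalar curvature K\"ahler (cscK) metrics. Arezzo--Pacard \cite{AP} showed this for minimal surfaces of general type, and Jian--Shi--Song \cite{JSS} deduced the general case from the existence theorem of Chen--Cheng \cite{CC1,CC2}. We normalize $c_1(M)$ to be the class of a Ricci form.

\begin{Th}[Jian--Shi--Song]\label{existence}
On a compact K\"ahler manifold $(M,\omega_0)$ with $K_M$ semi-ample, the class $-c_1(M)+\eps[\omega_0]$ contains exactly one cscK metric for each sufficiently small $\eps>0$.
\end{Th}

They conjectured that as $\eps\to0$ these metrics tend to the canonical metric of the canonical model, in the Gromov--Hausdorff sense and smoothly away from the singular fibres. W.~Liu \cite{Liu} proved the smooth convergence when $K_M$ is big and nef. Our purpose is to give a simpler proof of that result.

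Let $M$ be a compact connected K\"ahler manifold of dimension $n$ with $K_M$ big and nef. Then $M$ is projective and, by the base point free theorem, a suitable multiple of $K_M$ defines a morphism $\Phi:M\to\mathbb P^N$ which is birational onto the canonical model. We scale the Fubini--Study metric so that its pullback $\eta\ge0$ represents $-c_1(M)$. The form $\eta$ is K\"ahler outside the exceptional locus $E$ of $\Phi$. By \cite{Yau}, each K\"ahler class contains a metric $\omega_0$ with $\Ric(\omega_0)=-\eta$, so this normalization does not restrict the class $[\omega_0]$.

\begin{Th}[{\cite[Theorem 1.3]{Liu}}]\label{main}
Let $(M,\omega_0)$ be a compact K\"ahler manifold with $K_M$ big and nef and $\Ric(\omega_0)=-\eta$. As $\eps\to0$, the cscK metrics $\omega_{\varphi_\eps}\in-c_1(M)+\eps[\omega_0]$ converge in $C^\infty_{\mathrm{loc}}(M\setminus E)$ to the singular K\"ahler--Einstein metric $\omega_{\KE}\in-c_1(M)$. In particular, they converge smoothly on compact subsets of the complement of an effective divisor.
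\end{Th}

The last assertion holds because $E$, being a proper subvariety of a projective manifold, lies in an effective divisor. The limit metric comes from the following theorem of Tsuji \cite{Tsuji}, Tian--Zhang \cite{TZ} and Eyssidieux--Guedj--Zeriahi \cite{EGZ}.

\begin{Th}\label{KE}
There is a unique bounded $\eta$-plurisubharmonic function $\varphi_{\KE}$ such that $\omega_{\KE}=\eta+\ddb\varphi_{\KE}$ satisfies $\omega_{\KE}^n=e^{\varphi_{\KE}}\omega_0^n$ in the sense of Bedford--Taylor. In particular,
\begin{equation}\label{mass}
\int_Me^{\varphi_{\KE}}\omega_0^n=\int_M\eta^n>0.
\end{equation}
On $M\setminus E$ the function $\varphi_{\KE}$ is smooth, and $\omega_{\KE}$ is a K\"ahler metric with $\Ric(\omega_{\KE})=-\omega_{\KE}$.
\end{Th}

For $0<\eps\le1$ put $\omega_\eps=\eta+\eps\omega_0$ and $V_\eps=\int_M\omega_\eps^n$. Let $\mathcal H_\eps$ be the set of smooth functions $u$ such that $\omega_u:=\omega_\eps+\ddb u>0$. The cscK potential $\varphi_\eps\in\mathcal H_\eps$, whose additive constant we fix later, solves
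\begin{equation}\label{csck}
\omega_{\varphi_\eps}^n=e^{F_\eps}\omega_0^n,\qquad
\Delta_{\omega_{\varphi_\eps}}F_\eps=-\underline R_\eps-\tr_{\omega_{\varphi_\eps}}\eta.
\end{equation}
Here $\Delta_\omega=\tr_\omega\ddb$, and $\underline R_\eps=-n[\eta]\cdot[\omega_\eps]^{n-1}/V_\eps$ is the scalar curvature. Since $V_\eps\ge\int_M\eta^n>0$, we have
\begin{equation}\label{R}
\underline R_\eps\le0,\qquad
0<\underline R_\eps+n=\frac{n\eps\,[\omega_0]\cdot[\omega_\eps]^{n-1}}{V_\eps}\le C\eps.
\end{equation}

The proof of Theorem \ref{main} has three steps, after which elliptic regularity finishes the argument in Section \ref{sec:conv}.
\begin{enumerate}
\item Because $\underline R_\eps>-n$, the Schwarz lemma gives $\omega_{\varphi_\eps}^n\ge\omega_{\KE}^n$, and the two sides have nearly the same total mass. In Section \ref{sec:C0} we deduce that $F_\eps$ and $\varphi_\eps$ are bounded and converge in measure to $\varphi_{\KE}$.
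\item In Section \ref{sec:h} we show that $\varphi_\eps-h_\eps\to0$ uniformly on $M$, where $h_\eps$ is the potential of a twisted K\"ahler--Einstein metric in the same class.
\item In Section \ref{sec:C2} we build a barrier from $\varphi_\eps-h_\eps$. One application of the maximum principle then bounds $\tr_{\omega_{\varphi_\eps}}\eta$ and the gradient of $F_\eps$ on all of $M$.
\end{enumerate}
Apart from Theorem \ref{KE}, we quote only standard tools: the Aubin--Yau and Calabi--Yau theorems, Tian's $\alpha$-invariant, Ko\l odziej's $L^\infty$ estimate, the Chern--Lu inequality, and interior regularity for uniformly elliptic equations. No a priori estimate for cscK metrics is quoted.

We compare this with the two earlier approaches. The proof in \cite{Liu} bounds the entropy using the fact that cscK metrics minimize the Mabuchi energy. It then establishes degenerate versions of three estimates from \cite{CC1}: a $C^0$ estimate by the Alexandrov--Bakelman--Pucci principle, a weighted gradient estimate for $\varphi_\eps$, and weighted $L^p$ estimates for the metric. Finally it appeals to the local regularity theorem of \cite{CC1}. The second approach applies to every semi-ample $K_M$. Guo--Jian--Shi--Song \cite{GJSS} bounded $\varphi_\eps$ and the normalized volume form, again through the Mabuchi energy. Starting from their bounds, Fong and J.~Liu \cite{FL} recently proved the Gromov--Hausdorff part of the conjecture, and local $C^0$ convergence of the metrics. The two estimates in step (3) are due to them \cite[Section 3]{FL}. Their proof uses $L^p$ bounds for the trace and two Moser iterations based on the uniform Sobolev inequality of \cite{GPSS}. Our argument needs none of this, but it does not cover the collapsing case.

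What we add is the use of the Schwarz lemma in place of the entropy bound, and the barrier argument of step (3). The remaining devices are adapted from the literature and are credited where they appear.

Throughout, $\eps$ is sufficiently small and $C$ is a positive constant independent of $\eps$ which may change from line to line. Convergence in measure and $L^p$ norms refer to $\omega_0^n$. Inequalities involving $\varphi_{\KE}$ are meant on the dense set $M\setminus E$. In proofs we drop the subscript $\eps$ from functions and from $\underline R_\eps$.

\section{\texorpdfstring{$C^0$}{C0} estimates}\label{sec:C0}

The result of this section bounds both unknowns in \eqref{csck} and also identifies the limit.

\begin{Th}\label{C0}
The additive constants in the potentials $\varphi_\eps$ can be chosen so that
\begin{equation}\label{chain}
-C\le\varphi_{\KE}\le F_\eps\le\varphi_\eps\le C
\end{equation}
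and $\varphi_\eps\to\varphi_{\KE}$ in measure as $\eps\to0$.
\end{Th}

We recall two general facts about K\"ahler potentials. The first is Tian's estimate \cite{Tian} for the fixed K\"ahler metric $\eta+\omega_0\ge\omega_\eps$. The second is Ko\l odziej's estimate \cite{Kol}, in the form valid for degenerating classes \cite{Zhang,EGZ2,DP}; see \cite{GPT} for a PDE proof.

\begin{Prop}\label{tools}
Let $0<\eps\le1$ and $u\in\mathcal H_\eps$ with $\sup_Mu=0$.
\begin{enumerate}
\item There are $\alpha,C>0$, depending only on $(M,\omega_0,\eta)$, with $\int_Me^{-\alpha u}\omega_0^n\le C$. In particular, $\|u\|_{L^1}$ is uniformly bounded.
\item If $\|\omega_u^n/\omega_0^n\|_{L^2}\le K$, then $u\ge-C$, where $C$ depends only on $K$ and $(M,\omega_0,\eta)$.
\end{enumerate}
\end{Prop}

The next lemma is the classical Schwarz lemma for volume forms (see \cite{YauS}), with the singular set handled by a logarithmic barrier as in \cite{Tsuji}. Its hypothesis on $\omega$ involves only the scalar curvature. For the corresponding inequality between total volumes, see \cite{CXZ}.

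\begin{Lemma}\label{schwarz}
If $\omega$ is a K\"ahler metric on $M$ with scalar curvature $R>-n$, then $\omega^n\ge\omega_{\KE}^n$ on $M\setminus E$.
\end{Lemma}

\begin{proof}
The function $f=\log(\omega^n/\omega_{\KE}^n)$ is smooth and bounded on $M\setminus E$. By the arithmetic-geometric mean inequality,
\[
\Delta_\omega f=-R-\tr_\omega\omega_{\KE}\le-R-ne^{-f/n}.
\]
Take a holomorphic section $s\not\equiv0$ of a Hermitian line bundle such that $s$ vanishes on $E$ and $|s|\le1$. On $\{s\ne0\}$ the function $\Delta_\omega\log|s|^2$ is bounded, so $-R-t\Delta_\omega\log|s|^2\le n$ for all small $t>0$. The function $f-t\log|s|^2$ attains its minimum over $\{s\neq0\}$ at some point $p$, and there $0\le n-ne^{-f(p)/n}$. Thus $f(p)\ge0$, and hence $f-t\log|s|^2\ge0$ on $\{s\ne0\}$. Letting $t\to0$ gives $f\ge0$ on this set, and by continuity on $M\setminus E$.
\end{proof}

For the upper bound we follow Chen--Cheng \cite{CC1} and \cite{Liu} in comparing $F$ with the solution of an auxiliary Monge--Amp\`ere equation. As in \cite{GPT,GJSS}, the ordinary maximum principle suffices. We choose the equation so that the test function is itself a logarithmic volume ratio, and no entropy term appears.

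\begin{proof}[Proof of Theorem \ref{C0}]
By \eqref{R} and Lemma \ref{schwarz}, $F\ge\varphi_{\KE}\ge-C$. By \eqref{mass},
\[
\int_M|e^F-e^{\varphi_{\KE}}|\,\omega_0^n=V_\eps-\int_M\eta^n\longrightarrow0,
\]
so $F\to\varphi_{\KE}$ in measure.

Let $\delta=\sqrt\eps$. By the Aubin--Yau theorem \cite{Aubin,Yau}, the equation $\omega_\rho^n=e^\rho\Omega$ has a solution $\rho\in\mathcal H_\eps$ for every smooth positive volume form $\Omega$. We can therefore solve
\begin{equation}\label{aux}
\omega_\rho^n=e^w\omega_\varphi^n,\qquad\text{where}\quad w=\rho-\varphi+\frac{F-\varphi}{\delta}.
\end{equation}
Adding a constant $k$ to $\varphi$ and $(1+\delta^{-1})k$ to $\rho$ does not change $w$. We use this freedom to arrange that $\sup_M\rho=0$. By \eqref{csck} and \eqref{R},
\[
\Delta_{\omega_\varphi}(F-\varphi)=-(\underline R+n)+\eps\tr_{\omega_\varphi}\omega_0\ge-C\eps,
\]
and therefore
\[
\Delta_{\omega_\varphi}w\ge\tr_{\omega_\varphi}\omega_\rho-n-C\delta\ge ne^{w/n}-n-C\delta\ge w-C\delta.
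\]
The maximum principle gives $w\le C\delta$. Since $\omega_\rho$ and $\omega_\varphi$ both have volume $V_\eps$,
\[
\int_M|e^{C\delta}-e^w|\,\omega_\varphi^n=(e^{C\delta}-1)V_\eps\longrightarrow0.
\]
As $F$ is bounded below, it follows that $w\to0$ in measure.

Now write the definition of $w$ as
\begin{equation}\label{identity}
F=(1+\delta)\varphi-\delta\rho+\delta w.
\end{equation}
Proposition \ref{tools}(1) shows that $\delta\rho\to0$ in $L^1$, so \eqref{identity} gives $\varphi\to\varphi_{\KE}$ in measure. The same proposition shows that $\varphi\ge\sup_M\varphi-C$ on a set of at least half the total measure. For small $\eps$ this set contains a point where $\varphi\le\varphi_{\KE}+1$, so $\sup_M\varphi\le C$. Returning to \eqref{identity}, we find
\[
F\le\varphi+\delta(C-\rho),\qquad \frac{\omega_\rho^n}{\omega_0^n}=e^{w+F}\le Ce^{-\delta\rho}.
\]
Once $2\delta\le\alpha$, the last function is bounded in $L^2$ by Proposition \ref{tools}(1). Hence $\rho\ge-C$ by Proposition \ref{tools}(2), and $F\le\varphi+C\delta$. Replacing $\varphi$ by $\varphi+C\delta$ completes the proof.
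\end{proof}

From now on $\varphi_\eps$ is normalized as in Theorem \ref{C0}.

\section{Uniform convergence of \texorpdfstring{$\varphi_\eps-h_\eps$}{the difference of potentials}}\label{sec:h}

Let $h_\eps\in\mathcal H_\eps$ be the solution, given by the Aubin--Yau theorem, of
\begin{equation}\label{twisted}
\omega_{h_\eps}^n=e^{h_\eps}\omega_0^n,\qquad\text{so that}\qquad \Ric(\omega_{h_\eps})=-\omega_{h_\eps}+\eps\omega_0.
\end{equation}
In \cite{Liu}, following Song--Tian \cite{ST16}, this function serves to bound $F_\eps$ from below. We use it for the second order estimate, through the following two properties.

\begin{Th}\label{comparison}
We have $\varphi_\eps-h_\eps\ge0$ and $\sup_M(\varphi_\eps-h_\eps)\to0$ as $\eps\to0$. Moreover, $\omega_{h_\eps}\ge a\eta$ for a constant $a>0$ independent of $\eps$.
\end{Th}

The first assertion is an instance of the stability of the Monge--Amp\`ere equation. We prove it by mixing in a small multiple of an auxiliary potential, as in \cite{Kol2,GLZ}. The second is a standard Schwarz estimate, as in \cite{YauS,ST07}. It rests on the Chern--Lu inequality \cite{Lu,YauS} for the map $\Phi$, which reads as follows. If $\omega$ is any K\"ahler metric on $M$ and $\tau=\tr_\omega\eta=|\partial\Phi|^2$, then
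\begin{equation}\label{CL}
\Delta_\omega\tau\ge|\nabla\partial\Phi|^2+\langle\Ric(\omega),\eta\rangle_\omega-B\tau^2,
\qquad |\partial\tau|_\omega^2\le\tau|\nabla\partial\Phi|^2,
\end{equation}
where $B>0$ is an upper bound for the bisectional curvature of $\mathbb P^N$.

\begin{proof}[Proof of Theorem \ref{comparison}]
By \eqref{twisted}, Lemma \ref{schwarz} applies to $\omega_h$ and gives $h\ge\varphi_{\KE}$. At a maximum point of $h-\varphi$ we have $\omega_h\le\omega_\varphi$, so $h\le F\le\varphi$ at that point. Hence
\[
\varphi_{\KE}\le h\le\varphi.
\]
By Theorem \ref{C0}, the functions $h$ and $v=\varphi-h\ge0$ are uniformly bounded, and $v\to0$ in measure.

Fix $t\in(0,1)$. By the Calabi--Yau theorem \cite{Yau}, there is $\sigma\in\mathcal H_\eps$ with
\[
\omega_\sigma^n=b\,e^{v/t}\omega_h^n,\qquad\sup_M\sigma=0,\qquad b=\frac{V_\eps}{\int_Me^{v/t}\omega_h^n}\le1.
\]
By bounded convergence, $e^{v/t}\to1$ in $L^2$ and $b\to1$ as $\eps\to0$. So for $\eps$ small, depending on $t$, we have $b\ge\frac12$ and $\|\omega_\sigma^n/\omega_0^n\|_{L^2}\le C$ with $C$ independent of $t$. Proposition \ref{tools}(2) and \eqref{chain} then give $|\sigma-\varphi|\le C$, again with $C$ independent of $t$. At a maximum point of
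\[
v+t(\sigma-\varphi)=(1-t)\varphi+t\sigma-h
\]
we have $t\omega_\sigma\le(1-t)\omega_\varphi+t\omega_\sigma\le\omega_h$, and so $t^nb\,e^{v/t}\le1$. Consequently
\[
\limsup_{\eps\to0}\,\sup_Mv\le t\log(2t^{-n})+Ct.
\]
Letting $t\to0$ proves the first assertion.

For the second, let $\tau=\tr_{\omega_h}\eta$. Where $\tau>0$, \eqref{twisted} and \eqref{CL} give $\Delta_{\omega_h}\log\tau\ge-1-B\tau$. Also $\Delta_{\omega_h}h\le n-\tau$. Thus
\[
\Delta_{\omega_h}\bigl(\log\tau-(B+1)h\bigr)\ge\tau-C.
\]
Since $h$ is bounded, the maximum principle gives $\tau\le C$.
\end{proof}

\section{Uniform bounds on \texorpdfstring{$\tr_{\omega_{\varphi_\eps}}\eta$ and $|\partial F_\eps|^2_{\omega_{\varphi_\eps}}$}{the trace and the gradient}}\label{sec:C2}

In this section the Laplacian $\Delta$, norms and covariant derivatives are those of the cscK metric. All functions are smooth on $M$, so no weight along $E$ is needed.

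\begin{Th}\label{C2}
On $M$ we have $\tr_{\omega_{\varphi_\eps}}\eta+|\partial F_\eps|^2\le C$.
\end{Th}

Set
\[
\tau=\tr_{\omega_\varphi}\eta,\qquad P=e^{F/2}|\partial F|^2,\qquad W=\tau+P.
\]
The weight $e^{F/2}$, and the idea of adding a trace of the metric to $P$, are due to Chen--Cheng \cite[Section 4]{CC1}. The two formulas which we add together in the next proof also appear in \cite[Section 3]{FL}. What matters for us is that the coefficient in their sum is linear in $\tau$.

\begin{Lemma}\label{sub}
There is a constant $A>0$, independent of $\eps$, such that $\Delta W\ge-A\tau W$.
\end{Lemma}

\begin{proof}
We compute in a unitary frame and sum over $i$ and $j$. By \eqref{csck}, $R_{i\bar j}=-\eta_{i\bar j}-F_{i\bar j}$ and $\Delta F=-\underline R-\tau$. The Bochner formula gives the first of the following identities, and direct differentiation gives the other two:
\begin{align}
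\Delta|\partial F|^2&=|F_{ij}|^2+|F_{i\bar j}|^2-(\eta_{i\bar j}+F_{i\bar j})F_{\bar i}F_j-2\operatorname{Re}(\tau_iF_{\bar i}),\notag\\
2\operatorname{Re}\bigl((e^{F/2})_{\bar i}(|\partial F|^2)_i\bigr)&=e^{F/2}\bigl(\operatorname{Re}(F_{ij}F_{\bar i}F_{\bar j})+F_{i\bar j}F_{\bar i}F_j\bigr),\notag\\
\Delta e^{F/2}&=\tfrac14P-\tfrac12e^{F/2}(\underline R+\tau).\label{exp}
\end{align}
In $\Delta P$ the two terms $F_{i\bar j}F_{\bar i}F_j$ cancel, and we are left with
\begin{align*}
e^{-F/2}\Delta P={}&|F_{ij}+\tfrac12F_iF_j|^2+|F_{i\bar j}|^2-\eta_{i\bar j}F_{\bar i}F_j\\
&-\tfrac12(\underline R+\tau)|\partial F|^2-2\operatorname{Re}(\tau_iF_{\bar i}).
\end{align*}
Let $X=(\sum|F_{i\bar j}|^2)^{1/2}$ and $Y=|\nabla\partial\Phi|$. Using $\underline R\le0$, $|\eta|\le\tau$ and \eqref{CL}, we obtain
\begin{align*}
\Delta P&\ge e^{F/2}X^2-2e^{F/4}\sqrt{\tau P}\,Y-\tfrac32\tau P,\\
\Delta\tau&\ge Y^2-\tau X-(B+1)\tau^2.
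\end{align*}
Add these inequalities and complete the squares in $X$ and $Y$. The result is
\[
\Delta W\ge-\bigl(\tfrac32+e^{F/2}\bigr)\tau P-\bigl(B+1+\tfrac14e^{-F/2}\bigr)\tau^2,
\]
and the lemma follows because $F$ is bounded.
\end{proof}

We now compare $W$ with a positive function $y$ for the operator $\Delta+A\tau$. The Laplacian of $\varphi-h$ supplies a term $-a\tau$. Although $a$ may be much smaller than $A$, this term absorbs $A\tau y$ when $y$ is uniformly small, and Theorem \ref{comparison} lets us make it so.

\begin{proof}[Proof of Theorem \ref{C2}]
Fix constants $L$ and $\kappa>0$, independent of $\eps$, such that
\[
L\ge1+e^{F/2},\qquad\kappa L+\kappa A(L+1)\le\frac a2.
\]
Define
\[
y=\varphi-h+\kappa\bigl(L-e^{F/2}\bigr).
\]
By Theorem \ref{comparison}, $0\le\varphi-h\le\kappa$ for small $\eps$, so that $\kappa\le y\le\kappa(L+1)$. The same theorem gives
\[
\Delta(\varphi-h)=n-\tr_{\omega_\varphi}\omega_h\le n-a\tau,
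\]
while \eqref{exp} gives $\Delta e^{F/2}\ge\frac14P-L\tau$. By the choice of $\kappa$,
\begin{equation}\label{super}
\Delta y+A\tau y\le n-\frac a2\tau-\frac\kappa4P.
\end{equation}
Let $\Lambda=\max_M(W/y)$, which is positive since $\eta\not\equiv0$, and let $p$ be a point where it is attained. Then $W-\Lambda y\le0$ with equality at $p$. By Lemma \ref{sub}, at $p$ we have
\[
0\ge\Delta W-\Lambda\Delta y\ge-\Lambda(A\tau y+\Delta y).
\]
Together with \eqref{super}, this gives $\frac a2\tau(p)+\frac\kappa4P(p)\le n$. Hence $\Lambda\le W(p)/\kappa\le C$, and $W\le\Lambda y\le C$ on $M$. Since $F$ is bounded below, the theorem follows.
\end{proof}

\section{Convergence}\label{sec:conv}

We use the Evans--Krylov estimate in the following form, which is a special case of Y.~Wang's theorem \cite{Wang}; see also \cite{TWWY}.

\begin{Prop}\label{EK}
Let $u$ be a smooth real function on the unit ball $B_1\subset\mathbb C^n$ such that
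\[
|u|\le K,\qquad K^{-1}I\le(u_{i\bar j})\le KI,\qquad\|\log\det(u_{i\bar j})\|_{C^1(B_1)}\le K.
\]
Then $\|u\|_{C^{2,\beta}(B_{1/2})}\le C$, where $\beta\in(0,1)$ and $C$ depend only on $n$ and $K$.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{main}]
Work on a coordinate ball with compact closure in $M\setminus E$, and let the constants depend on the ball. There $\eta\ge C^{-1}\omega_0$, so Theorem \ref{C2} gives $\omega_\varphi\ge C^{-1}\omega_0$. Since $F\le C$, the metric is also bounded above. Thus Theorems \ref{C0} and \ref{C2} yield
\[
C^{-1}\omega_0\le\omega_\varphi\le C\omega_0,\qquad|\varphi|+|F|+|\partial F|_{\omega_0}\le C.
\]
Proposition \ref{EK}, applied to the sum of $\varphi$ and a local potential of $\eta+\eps\omega_0$, bounds $\varphi$ in $C^{2,\beta}$ on a smaller ball.

Suppose that $\varphi$ is bounded in $C^{k,\beta}$ on a ball, for some $k\ge2$. The Schauder estimates for the second equation in \eqref{csck} bound $F$ in $C^{k,\beta}$ on a smaller ball. Differentiating the first equation and applying the Schauder estimates again bounds $\varphi$ in $C^{k+1,\beta}$ on a still smaller ball. By induction, the family $\varphi_\eps$ is bounded in $C^\infty_{\mathrm{loc}}(M\setminus E)$.

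By Theorem \ref{C0}, the only possible limit of a sequence $\varphi_{\eps_j}$ with $\eps_j\to0$ is $\varphi_{\KE}$. The Arzel\`a--Ascoli theorem now gives $\varphi_\eps\to\varphi_{\KE}$, and hence $\omega_{\varphi_\eps}\to\omega_{\KE}$, in $C^\infty_{\mathrm{loc}}(M\setminus E)$.
\end{proof}

\end{document}
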